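\documentclass{article}
\usepackage{amssymb,amsmath}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\smallskip\refstepcounter{punct}{\bf\boldmath\thepunct. #1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\indef}{indef}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\def\GL{\mathrm{GL}}
\def\GLL{\overline{\mathrm{GL}}}
\def\F{\mathbb F}\def\Z{\mathbb Z}\def\V{\mathbb V}\def\kk{\Bbbk}
\def\fra{\mathfrak a}\def\frb{\mathfrak b}\def\fre{\mathfrak e}
\def\frs{\mathfrak s}\def\fro{\mathfrak o}
\def\ov{\overline}\def\wh{\widehat}\def\la{\langle}\def\ra{\rangle}
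\def\le{\leqslant}\def\ge{\geqslant}\def\epsilon{\varepsilon}
\def\sm{\smallskip}

\begin{document}

\begin{center}
\Large\bf
Double cosets and unitary representations of $\GL(\infty)$ over a finite field: a short proof
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small Let $\F$ be the field with $q$ elements, and let $\GLL$ be the group of measure preserving continuous linear automorphisms of the locally compact space $\F((t))$. Neretin proved that double cosets of $\GLL$ with respect to certain open subgroups form a category, and that this category is a central extension of the category of linear relations. He showed that it acts in every unitary representation, and deduced parameters of irreducible representations and the type I property. We give a short self-contained proof of these results in their original generality. We also prove his conjecture that the spherical character is $0$ or $q^{-l}$. As a consequence, every unitary representation of $\GLL$ is a direct sum of irreducible ones.}

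\section{Formulation of results}

\punct{Introduction.}
The main result of Neretin's paper \cite{N} is a chain of four statements: double cosets can be multiplied; the product is computed by linear relations; it acts in unitary representations; and this action determines parameters of irreducible representations. They are Theorems \ref{th:well}, \ref{th:relations}, \ref{th:mult}, \ref{th:main} below. We use no statement of \cite{N} in their proofs, which rest on three observations.

\sm

--- The permutation that enters the definition of the product contracts the middle subgroup to the unit (Lemma \ref{l:key}). This shows both that the product is well defined and that it acts in representations.

\sm

--- Over a field, a double coset records the relative position of two subspaces equipped with surjections. Such pairs are classified by extending an isomorphism from their intersection.

\sm

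--- One character sum shows that the only parameter that could be continuous is discrete. So direct integrals are not needed.

\punct{Notation.}
Let $\fro$ be a commutative ring with unit. By $G=\GL(2\infty,\fro)$ we denote the group of invertible $\Z\times\Z$ matrices that differ from $1$ in finitely many entries. It acts on the free module with basis $e_j$, $j\in\Z$. Let $W_m$ be the span of the $e_j$ with $j\le m$. Permutations are identified with their matrices.

An {\it object} is a pair of integers $\alpha=(\alpha_-,\alpha_+)$ with $\alpha_-\le\alpha_+$. We put $|\alpha|=\alpha_+-\alpha_-$. We write $j\in\alpha$ if $\alpha_-<j\le\alpha_+$, and $\beta\prec\alpha$ if $\alpha_-\le\beta_-\le\beta_+\le\alpha_+$. Let $\fro_\alpha$ be the span of the $e_j$ with $j\in\alpha$, and let $p_\alpha:W_{\alpha_+}\to\fro_\alpha$ be the projection with kernel $W_{\alpha_-}$.

Denote by $Q_\alpha\subset G$ the stabilizer of the pair $(W_{\alpha_+},p_\alpha)$. Its elements have the block form
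$\left(\begin{smallmatrix}*&*&*\\0&1&*\\0&0&*\end{smallmatrix}\right)$; that is, $g\in Q_\alpha$ if and only if
\begin{equation}
(g-1)_{ij}\ne0\quad\Longrightarrow\quad i\le\alpha_-\ \text{ or }\ j>\alpha_+.
\label{eq:Q}
\end{equation}
If $\beta\prec\alpha$, then $Q_\alpha\subset Q_\beta$. Denote by $G_\alpha\simeq\GL(|\alpha|,\fro)$ the group of all $g$ such that $(g-1)_{ij}=0$ unless $i,j\in\alpha$. It normalizes $Q_\alpha$. Finally, put
$$
[g]=[g]_{\alpha\beta}=Q_\alpha\, g\,Q_\beta,\qquad \Mor(\beta,\alpha)=Q_\alpha\backslash G/Q_\beta,\qquad \End(\alpha)=\Mor(\alpha,\alpha),
$$
and $([g]_{\alpha\beta})^*=[g^{-1}]_{\beta\alpha}$. Hilbert spaces are separable.

\punct{The product of double cosets.}
We call $\nu$ a {\it window} for a finite collection of objects and matrices if the objects are $\prec\nu$ and the matrices lie in $G_\nu$. Let $\beta\prec\nu$. For each $j\in\nu$ with $j\notin\beta$ choose a {\it partner} $j'$, so that the partners are distinct and
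$$
j'\le\nu_-\ \text{ if }\ j\le\beta_-,\qquad j'>\nu_+\ \text{ if }\ j>\beta_+.
$$
The product $\theta$ of all transpositions $(j\,j')$ is called a {\it $(\beta,\nu)$-swap}. Note that $\theta=\theta^{-1}\in Q_\beta$. Define
\begin{equation}
[a]_{\alpha\beta}\star[b]_{\beta\gamma}=[a\theta b]_{\alpha\gamma},
\label{eq:star}
\end{equation}
where $\nu$ is a window for $\alpha,\beta,\gamma,a,b$ and $\theta$ is a $(\beta,\nu)$-swap.

\begin{theorem}\label{th:well}
The product {\rm(\ref{eq:star})} does not depend on $\theta$, on $\nu$, or on the representatives $a$, $b$. It is associative, the cosets $[1]_{\alpha\alpha}$ are units, and $(\fra\star\frb)^*=\frb^*\star\fra^*$.
\end{theorem}

{\sc Remark.} This is the product of \cite{N}. If the partners fill the two segments adjacent to $\nu$ in increasing order, then the matrix $A^\circ B^\lozenge$ of \cite[Subsect.~1.3]{N} is $a\theta b$ multiplied on the right by a permutation from $Q_\gamma$. \hfill$\boxtimes$

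\punct{Double cosets over a field.}
Let $\fro=\kk$ be a field. A {\it linear relation} from $X$ to $Y$ is a subspace $\chi\subset X\oplus Y$. Linear relations are multiplied as binary relations, and $\chi^\square\subset Y\oplus X$ is the transposed relation. The projections of $\chi$ to $X$, $Y$ are denoted by $\dom\chi$, $\im\chi$, and its intersections with $X$, $Y$ by $\ker\chi$, $\indef\chi$. We have
$$
\dom\chi/\ker\chi\simeq\im\chi/\indef\chi.
$$
We call $\chi$ {\it invertible} if it is the graph of an isomorphism.

For $\fra=[g]_{\alpha\beta}$ put
\begin{align*}
\chi(\fra)&=\bigl\{(p_\beta x,\,p_\alpha gx):\ x\in W_{\beta_+}\cap g^{-1}W_{\alpha_+}\bigr\}\subset\kk_\beta\oplus\kk_\alpha,\\
\eta(\fra)&=\dim\bigl(W_{\beta_-}\big/(W_{\beta_-}\cap g^{-1}W_{\alpha_+})\bigr).
\end{align*}
Thus $\eta$ is the rank of the lower left block of $g$. By the definition of $Q_\alpha$ and $Q_\beta$ as stabilizers, $\chi$ and $\eta$ depend only on $\fra$.

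\begin{theorem}\label{th:relations}
Let $\fra\in\Mor(\beta,\alpha)$ have invariants $(\chi,\eta)$.

{\rm a)} The invariants of $\fra^*$ are $\chi^\square$ and
\begin{equation}
\eta^*=\eta+\alpha_--\beta_-+\dim\indef\chi-\dim\ker\chi.
\label{eq:eta*}
\end{equation}

{\rm b)} The pair $(\chi,\eta)$ determines $\fra$. A pair consisting of a linear relation and an integer occurs if and only if $\eta\ge0$ and $\eta^*\ge0$.

{\rm c)} For $\frb\in\Mor(\gamma,\beta)$ we have $\chi(\fra\star\frb)=\chi(\fra)\chi(\frb)$ and
$$
\eta(\fra\star\frb)=\eta(\fra)+\eta(\frb)+\dim\frac{\indef\chi(\frb)}{\indef\chi(\frb)\cap\dom\chi(\fra)}.
$$
\end{theorem}

\punct{Multiplicativity.}
Let $\fro$ again be any commutative ring, and let $\rho$ be a unitary representation of the discrete group $G$ in a space $H$. Let $H_\alpha$ be the space of $Q_\alpha$-fixed vectors and $P_\alpha$ the orthogonal projection onto it. For $\fra=[g]_{\alpha\beta}$ put
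$$
\wh\rho(\fra)=P_\alpha\rho(g)\big|_{H_\beta}:\ H_\beta\to H_\alpha.
$$
This operator depends only on $\fra$, has norm at most $1$, and satisfies $\wh\rho(\fra^*)=\wh\rho(\fra)^*$.

\begin{theorem}\label{th:mult}
For $\fra\in\Mor(\beta,\alpha)$ and $\frb\in\Mor(\gamma,\beta)$ we have $\wh\rho(\fra)\,\wh\rho(\frb)=\wh\rho(\fra\star\frb)$.
\end{theorem}

So $\wh\rho$ is a {\it $*$-representation} of the category of double cosets, i.e., a functor to Hilbert spaces and bounded operators that respects the involution. In \cite{N} this is proved for finite fields and for representations that extend to the group $\GLL$, which we define next.

\punct{The group $\GLL$.}
Now let $\fro=\F$ be the field with $q$ elements. Let $\ov W_m=\prod_{j\le m}\F e_j$ and $\V=\bigcup_m\ov W_m$. The space $\V\simeq\F((t))$ is locally compact, and the $\ov W_m$ are compact and open. Let $\GLL\supset G$ be the group of continuous linear automorphisms of $\V$ that preserve the Haar measure. The stabilizers $\ov Q_\alpha$ of the pairs $(\ov W_{\alpha_+},p_\alpha)$ form a base of open neighborhoods of $1$ in $\GLL$, and $\ov Q_\alpha\cap G=Q_\alpha$. Unitary representations of $\GLL$ are assumed strongly continuous.

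\begin{proposition}\label{pr:completion}
{\rm a)} The group $G$ is dense in $\GLL$, and the natural map $\Mor(\beta,\alpha)\to\ov Q_\alpha\backslash\GLL/\ov Q_\beta$ is bijective.

{\rm b)} A unitary representation of $G$ extends to $\GLL$ if and only if $\bigcup H_\alpha$ is dense. In this case $H_\alpha$ is the space of $\ov Q_\alpha$-fixed vectors.

{\rm c)} Up to equivalence, $\rho\mapsto\wh\rho$ is a bijection between unitary representations of $\GLL$ and $*$-representations of the category of double cosets.
\end{proposition}

\punct{Parameters of irreducible representations.}
Let $\rho$ be a unitary representation of $\GLL$. Put $\Xi(\rho)=\{\alpha:H_\alpha\ne0\}$. The finite group $G_\alpha$ preserves $H_\alpha$; denote its representation there by $\tau_\alpha$. Let $\zeta_\alpha\in\End(\alpha)$ be the coset for which $\chi$ is the identity and $\eta=1$.

\begin{theorem}\label{th:main}
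{\rm a)} The operators $\wh\rho(\zeta_\alpha)$ are restrictions of one self-adjoint operator $Z$ commuting with $\rho$. Its spectrum lies in $\{0\}\cup\{1,q^{-1},q^{-2},\dots\}$.

{\rm b)} The representation $\rho$ is a direct sum of irreducible representations. In particular, $\GLL$ has type {\rm I}.

\sm

Now let $\rho$ be irreducible, so that $Z$ is a scalar $z$, the spherical character.

{\rm c)} If $z>0$, then $\Xi(\rho)=\{\alpha:|\alpha|\ge k\}$ for some $k\ge0$. All $\tau_\alpha$ with $|\alpha|=k$ are equivalent to one irreducible representation $\tau$ of $\GL(k,\F)$, and the triple $(z,k,\tau)$ determines $\rho$.

{\rm d)} If $z=0$, then $\Xi(\rho)=\{\alpha:\alpha\succ\beta\}$ for some $\beta$. The representation $\tau=\tau_\beta$ is irreducible, and the triple $(0,\beta,\tau)$ determines $\rho$.
\end{theorem}

The following complement concerns existence. It is not used in the proofs of the theorems.

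\begin{proposition}\label{pr:existence}
{\rm a)} Every triple $(0,\beta,\tau)$ occurs. The corresponding representation is induced from the representation $\tau$ of $G_\beta\ov Q_\beta$, trivial on $\ov Q_\beta$.

{\rm b)} For every pair $(k,\tau)$ there is an integer $m\ge0$ such that the triple $(q^{-l},k,\tau)$, $l\in\Z$, occurs if and only if $l\ge m$.
\end{proposition}

We do not compute the number $m$.

\punct{Links with earlier work.}
Theorems \ref{th:well}, \ref{th:relations}, \ref{th:mult} contain statements 1.1--1.2, 1.3--1.6, and 1.9 of \cite{N}, respectively. Theorem \ref{th:main} contains Theorems 1.15 and 1.19, and Proposition \ref{pr:existence}.a is Proposition 1.17. The discreteness of the spectrum of $Z$ and Proposition \ref{pr:existence}.b settle Conjectures 1.12 and 1.18. These are written there with the characteristic $p$ in place of $q$; for a non-prime field the second one must be read with $q$.

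The only earlier proofs of the four theorems known to us are those of \cite{N} and, for a special case of Theorem \ref{th:well}, of \cite{N-pre}. They differ from ours as follows.

\sm

--- In \cite{N}, \cite{N-pre} independence of representatives is checked by block computations for four families of generators of $Q_\beta$. Multiplicativity has a separate proof in \cite{N}. It uses Mackey's theory of semidirect products and the representation theory of the complete symmetric group. Lemma \ref{l:key} replaces all of this.

\sm

--- The classification of double cosets in \cite{N} uses a canonical form, a comparison of stabilizers, and a system of equations in 13 integer unknowns. The passage to $\GLL$ uses Fredholm operators. In both places we use Lemma \ref{l:ext} instead.

\sm

--- We need neither the theory of ordered categories nor direct integrals.

\sm

Several ingredients are borrowed. The use of permutations going to infinity to approximate $P_\beta$ belongs to Olshanski's semigroup method \cite{Olsh}, \cite{N-book}. Formula (\ref{eq:star}) with a particular swap appears in \cite{N-pre}, \cite{N}. Our proof of Theorem \ref{th:mult} combines the idea of Mautner's lemma \cite{Mau} with the splitting used in F.~Riesz's proof of the mean ergodic theorem. The coordinate-free definition of $\chi$ comes from \cite[Subsect.~1.13]{N}, and Proposition \ref{pr:completion}.b,c follows a standard pattern from \cite{N-book}. In Section \ref{s:5}, the morphisms $\zeta$, $\frs$, $\fre$, the passage to a minimal object, and the idea of looking at $L^2(\V^l)$ are due to \cite{N}. Character sums of the type (\ref{eq:sum}) were computed by Delsarte \cite{Del}. The set $\{0\}\cup\{q^{-l}\}$ also arises in the $q$-analogue of de Finetti's theorem \cite{GO}.

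\punct{Structure of the paper.}
Sections \ref{s:2} and \ref{s:3} treat Theorems \ref{th:well} and \ref{th:relations}. Section \ref{s:4} treats Theorem \ref{th:mult} and Proposition \ref{pr:completion}, and Section \ref{s:5} the remaining two statements.

\section{The product of double cosets}\label{s:2}

In this section $\fro$ is any commutative ring, and we prove Theorem \ref{th:well}.

\punct{The contraction lemma.}

\begin{lemma}\label{l:key}
If $\theta$ is a $(\beta,\nu)$-swap and $u\in Q_\beta\cap G_\nu$, then $\theta u\theta\in Q_\nu$.
\end{lemma}

{\sc Proof.} A nonzero entry of $u-1$ stands at a place $(i,j)$ with $i,j\in\nu$, where $i\le\beta_-$ or $j>\beta_+$. Conjugation moves it to $(\theta i,\theta j)$, where $\theta i\le\nu_-$ or $\theta j>\nu_+$. Now apply (\ref{eq:Q}). \hfill$\square$

\sm

Since $G_\nu$ normalizes $Q_\nu$, for $a,b\in G_\nu$ and such $u$, $\theta$ we obtain
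\begin{equation}
a\theta u\in Q_\nu\, a\theta,\qquad u\theta b\in\theta b\,Q_\nu.
\label{eq:absorb}
\end{equation}

\punct{Independence of the choices.}
Let $S_\nu$ be the group of permutations contained in $Q_\nu$. It commutes with $G_\nu$ and lies in $Q_\alpha$ for every $\alpha\prec\nu$.

Any two $(\beta,\nu)$-swaps are conjugate under $S_\nu$, hence so are the corresponding matrices $a\theta b$. Thus the choice of $\theta$ does not matter.

If $\nu'\succ\nu$, then a $(\beta,\nu')$-swap has the form
\begin{equation}
\theta\sigma=\sigma\theta,\qquad\text{where $\theta$ is a $(\beta,\nu)$-swap and $\sigma\in S_\nu$};
\label{eq:enlarge}
\end{equation}
here $\sigma$ collects the transpositions $(j\,j')$ with $j\notin\nu$. Since $a\theta\sigma b=a\theta b\sigma$, the choice of the window does not matter.

Multiplying $a$ on the left by $Q_\alpha$, or $b$ on the right by $Q_\gamma$, does not change $[a\theta b]$. If $a$ is replaced by $au$, or $b$ by $ub$, with $u\in Q_\beta$, take a window with $u\in G_\nu$ and apply (\ref{eq:absorb}).

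\punct{Associativity.}
Let $\nu$ be a window for $\alpha,\beta,\gamma,\delta,a,b,c$. Consider pairs consisting of a $(\beta,\nu)$-swap $\theta$ and a $(\gamma,\nu)$-swap $\theta'$ with disjoint sets of partners. All such pairs are conjugate under $S_\nu$, so they give the same coset $[a\theta b\theta'c]_{\alpha\delta}$.

To compute $([a]\star[b])\star[c]=[a\theta b]\star[c]$, take a window $\nu'\succ\nu$ with $\theta\in G_{\nu'}$. Write a $(\gamma,\nu')$-swap as $\theta'\sigma$, according to (\ref{eq:enlarge}). The partners of $\theta$ lie in $\nu'$ and those of $\theta'$ do not. Since $\sigma$ commutes with $c$, the result is $[a\theta b\theta'c]$. By symmetry, $[a]\star([b]\star[c])$ is the same coset.

The statements on units and on the involution follow from $\theta\in Q_\beta$ and $(a\theta b)^{-1}=b^{-1}\theta a^{-1}$. \hfill$\square$

\section{Double cosets and linear relations}\label{s:3}

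In this section $\fro=\kk$ is a field, and we prove Theorem \ref{th:relations}.

\punct{A dimension count.}
Take a window $\nu=(-n,n)$. Put $E=\kk_\nu$ and $E_m=W_m\cap E$, so that $G_\nu=\GL(E)$ and $\dim E_m=n+m$ for $|m|\le n$. For a representative $g\in G_\nu$ of $\fra\in\Mor(\beta,\alpha)$ put
$$
D(g)=E_{\beta_+}\cap g^{-1}E_{\alpha_+},\qquad \pi_g(x)=(p_\beta x,\,p_\alpha gx)\quad\text{for $x\in D(g)$}.
$$
Since $g$ is the identity on $W_{-n}$, the relation $\chi$ is the image of $\pi_g$, and $\eta$ is the codimension of $D(g)\cap E_{\beta_-}$ in $E_{\beta_-}$. This intersection is the kernel of the surjection $p_\beta:D(g)\to\dom\chi$. For $\fra^*$ we have $D(g^{-1})=gD(g)$. Therefore $\chi(\fra^*)=\chi^\square$, and with $\eta^*=\eta(\fra^*)$ we get
\begin{equation}
\dim D(g)=n+\beta_--\eta+\dim\dom\chi=n+\alpha_--\eta^*+\dim\im\chi.
\label{eq:dim}
\end{equation}
The second equality is equivalent to (\ref{eq:eta*}). This proves a).

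\punct{Classification of double cosets.}

\begin{lemma}\label{l:ext}
Let $p:U\to Y$ and $p':U'\to Y$ be linear surjections, where $\dim U=\dim U'<\infty$. Let $f$ be an isomorphism between subspaces $U_0\subset U$ and $U_0'\subset U'$ {\rm(}possibly zero{\rm)} such that $p'f=p$. Then $f$ extends to an isomorphism $U\to U'$ with the same property.
\end{lemma}

{\sc Proof.} Fix a complement $Y_1$ to $pU_0=p'U_0'$ in $Y$. Write $U=U_0\oplus N\oplus C$, where $N$ is a complement to $U_0\cap\ker p$ in $\ker p$, and $p$ maps $C$ isomorphically onto $Y_1$. Decompose $U'$ in the same way. Identify $C$ with $C'$ through $Y_1$. Then $N$ and $N'$ have equal dimensions, and we identify them arbitrarily. \hfill$\square$

\sm

{\sc Uniqueness.} Let $g,h\in G_\nu$ have the same invariants. By (\ref{eq:dim}) and the lemma, there is an isomorphism $f:D(g)\to D(h)$ with $\pi_hf=\pi_g$. By the lemma again, it extends to isomorphisms of pairs
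$$
(E_{\beta_+},p_\beta)\to(E_{\beta_+},p_\beta),\qquad
(g^{-1}E_{\alpha_+},\,p_\alpha g)\to(h^{-1}E_{\alpha_+},\,p_\alpha h).
$$
The two sources intersect in $D(g)$ and the two targets in $D(h)$. So the two maps combine into an isomorphism of the sums, which we extend to $u\in\GL(E)$. Then $u\in Q_\beta$ and $hug^{-1}\in Q_\alpha$, that is, $[g]=[h]$.

\sm

{\sc Existence.} Let $(\chi,\eta)$ satisfy $\eta\ge0$, $\eta^*\ge0$. For large $n$ take a space $D$ of dimension (\ref{eq:dim}) and a surjection $(\pi_1,\pi_2):D\to\chi$. Take spaces $M$, $L$ of dimensions $\eta+\codim\dom\chi$ and $\eta^*+\codim\im\chi$. We can extend $\pi_1$, $\pi_2$ to surjections
$$
p:D\oplus M\to\kk_\beta,\qquad p':D\oplus L\to\kk_\alpha,
$$
whose sources have dimensions $n+\beta_+$ and $n+\alpha_+$. The space $D\oplus M\oplus L$ has dimension $n+\mathrm{const}\le2n$, so we may place it in $E$. By the lemma, there are $g_1,g_2\in\GL(E)$ carrying these two pairs to $(E_{\beta_+},p_\beta)$ and $(E_{\alpha_+},p_\alpha)$, respectively. For $g=g_2g_1^{-1}$ we have $D(g)=g_1D$, and the image of $\pi_g$ is $\chi$. By (\ref{eq:dim}), the second invariant of $g$ is $\eta$. This proves b).

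\punct{Invariants of a product.}
Let $a,b\in G_\nu$ represent $\fra$, $\frb$, and let $\theta$ be a $(\beta,\nu)$-swap. A vector of $W_{\gamma_+}$ can be written uniquely as $x+\theta y+r$, where $x\in E_{\gamma_+}$, $y\in E_{\beta_-}$, and $r\in W_{-n}$ is supported by indices fixed by $\theta$. Split $bx=x_-+v+x_+$ into the parts supported to the left of $\beta$, in $\beta$, and to the right of $\beta$. Then
$$
a\theta b\,(x+\theta y+r)=(r+\theta x_-)+a(y+v)+\theta x_+.
$$
The three terms are supported to the left of $\nu$, in $\nu$, and to the right of $\nu$. So this vector lies in $W_{\alpha_+}$ if and only if
\begin{equation}
x\in D(b)\quad\text{and}\quad y+v\in D(a).
\label{eq:fibre}
\end{equation}
In this case $\pi_b(x)=(w,v)$ and $\pi_a(y+v)=(v,w')$ for some $w$, $w'$, and the corresponding element of $\chi(\fra\star\frb)$ is $(w,w')$. Hence $\chi(\fra\star\frb)=\chi(\fra)\chi(\frb)$.

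Next, $\eta(\fra\star\frb)$ is the number of independent linear conditions that (\ref{eq:fibre}) imposes on $(x,y)\in E_{\gamma_-}\oplus E_{\beta_-}$. The requirement $x\in D(b)$ gives $\eta(\frb)$ conditions, and under them $v$ ranges over $\indef\chi(\frb)$. A suitable $y$ exists exactly when $v\in\dom\chi(\fra)$; this gives the last term in c). For each such $x$, the suitable $y$ form a coset of $D(a)\cap E_{\beta_-}$; this gives $\eta(\fra)$ more conditions. \hfill$\square$

\section{Multiplicativity and the group $\GLL$}\label{s:4}

\punct{Proof of Theorem \ref{th:mult}.}
Let $a\in\fra$, $b\in\frb$. For large $n$ take a $(\beta,(-n,n))$-swap $\theta_n$ and put $T_n=P_\alpha\rho(a\theta_n)$. On $H_\beta$ we have $T_n=P_\alpha\rho(a)$. For each $u\in Q_\beta$, formula (\ref{eq:absorb}) gives
$$
T_n\bigl(\rho(u)-1\bigr)=0\qquad\text{for large $n$}.
$$
The ranges of the operators $\rho(u)-1$ span a dense subspace of $H_\beta^\perp$, and $\|T_n\|\le1$. Therefore $T_n\to P_\alpha\rho(a)P_\beta$ strongly. For $h\in H_\gamma$ we get
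$$
\wh\rho(\fra\star\frb)h=\lim_{n\to\infty}T_n\rho(b)h=P_\alpha\rho(a)P_\beta\rho(b)h=\wh\rho(\fra)\,\wh\rho(\frb)h.\eqno\square
$$

\punct{Proof of Proposition \ref{pr:completion}.}
a) Fix $g\in\GLL$ and $\beta$. For large $n$ the compact open subspaces $g\ov W_{\beta_\pm}$ lie between $\ov W_{-n}$ and $\ov W_n$. Since $g$ preserves the measure, the subspace $L=g\ov W_{\beta_+}/\ov W_{-n}$ of $E=\ov W_n/\ov W_{-n}$ has dimension $n+\beta_+$. By Lemma \ref{l:ext}, some $a\in\GL(E)\subset G$ carries $(E_{\beta_+},p_\beta)$ to $(L,p_\beta g^{-1})$. Then $a\in g\ov Q_\beta$. So $G$ is dense and meets every double coset.

If $a,b\in G$ and $b\in\ov Q_\alpha a\ov Q_\beta$, then the open set $\ov Q_\alpha\cap b\,\ov Q_\beta a^{-1}$ is nonempty. Hence it meets $G$, and $b\in Q_\alpha aQ_\beta$.

\sm

b) If $\bigcup H_\alpha$ is dense, then $\rho$ is continuous in the topology induced on $G$. It extends to the closure, since the unitary group of $H$ is complete in its two-sided uniformity.

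Conversely, let $\rho$ be a representation of $\GLL$. By a), $Q_\alpha$ is dense in $\ov Q_\alpha$, so these groups have the same fixed vectors. For $h\in H$, the shortest vector in the closed convex hull of $\rho(\ov Q_\alpha)h$ is unique, and hence lies in $H_\alpha$. By continuity, it tends to $h$ as $\alpha$ grows.

\sm

c) By b), $\wh\rho$ determines the matrix elements of $\rho$ on a dense subspace, so the map is injective. For surjectivity, note that
\begin{equation}
[a]_{\alpha\nu}\star[b]_{\nu\gamma}=[ab]_{\alpha\gamma}\qquad\text{if $\nu$ is a window for $\alpha,a$ or for $\gamma,b$.}
\label{eq:easy}
\end{equation}
Indeed, the swap lies in $Q_\nu$ and can be moved through $a$ or through $b$.

Let $R$ be a $*$-representation in spaces $H(\alpha)$. By (\ref{eq:easy}), the operators $R([1]_{\alpha\beta})$ with $\beta\prec\alpha$ form an inductive system of isometries. Let $H$ be its Hilbert limit, and let $\Pi_\alpha$ be the projection onto $H(\alpha)$. By (\ref{eq:easy}) again, the maps $g\mapsto R([g]_{\nu\nu})$ are compatible unitary representations of the groups $G_\nu$. They define a representation $\rho$ of $G$ in $H$ with
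$$
\Pi_\alpha\rho(g)\big|_{H(\beta)}=R([g]_{\alpha\beta}).
$$
Taking $\alpha=\beta$ and $g\in Q_\beta$, we get $H(\beta)\subset H_\beta$. So $\rho$ extends to $\GLL$.

For a $(\beta,\nu)$-swap $\theta$ we have $[\theta]_{\nu\nu}=[1]_{\nu\beta}\star[1]_{\beta\nu}$, that is, $\Pi_\nu\rho(\theta)\Pi_\nu=\Pi_\beta$. If $h\in H_\beta$, then $\rho(\theta)h=h$, and so $\|\Pi_\beta h-\Pi_\nu h\|\le\|\Pi_\nu h-h\|\to0$ as $\nu$ grows. Thus $H_\beta=H(\beta)$ and $\wh\rho=R$. \hfill$\square$

\section{Unitary representations of $\GLL$}\label{s:5}

In this section we prove Theorem \ref{th:main} and Proposition \ref{pr:existence}. We write morphisms as pairs $(\chi,\eta)$ and multiply them by Theorem \ref{th:relations}. For instance, $[r]_{\alpha\alpha}=(r,0)$ for $r\in G_\alpha$.

\punct{The operator $Z$ and its spectrum.}
We have $\zeta_\alpha^*=\zeta_\alpha$, and for $\fra=(\chi,\eta)\in\Mor(\beta,\alpha)$,
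\begin{equation}
\zeta_\alpha\star\fra=(\chi,\eta+1)=\fra\star\zeta_\beta.
\label{eq:central}
\end{equation}
If $\beta\prec\alpha$ and $\fra=[1]$, then $\wh\rho(\fra)$ is the inclusion $H_\beta\subset H_\alpha$. So the $\wh\rho(\zeta_\alpha)$ are restrictions of one self-adjoint operator $Z$, and $\|Z\|\le1$. For $\fra=[g]$, formula (\ref{eq:central}) gives $P_\alpha(Z\rho(g)-\rho(g)Z)P_\beta=0$ for all $\alpha$, $\beta$. Hence $Z$ commutes with $\rho$.

Put $\alpha'=(\alpha_-+1,\alpha_++1)$. Let $\frs\in\Mor(\alpha,\alpha')$ be the morphism for which $\chi$ is the shift $e_j\mapsto e_{j+1}$ and $\eta=0$. By (\ref{eq:eta*}) we have $\eta^*=1$, and therefore
\begin{equation}
\frs^*\star\frs=\zeta_\alpha,\qquad\frs\star\frs^*=\zeta_{\alpha'}.
\label{eq:shift}
\end{equation}
In particular, $Z\ge0$.

Let $\psi$ be a nontrivial additive character of $\F$, and let $X$ range over $n\times n$ matrices. We claim that
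\begin{equation}
\sum_X\psi(\tr X)\,t^{\rk X}=\prod_{i=0}^{n-1}(1-q^it).
\label{eq:sum}
\end{equation}
Both sides are polynomials, so it suffices to take $t=q^{-l}$ with $l\ge n$. Then $t^{\rk X}$ is the probability that $XY=0$ for a uniformly random $n\times l$ matrix $Y$. For fixed $Y$, the sum of $\psi(\tr X)$ over the linear space $\{X:XY=0\}$ is $1$ if $\rk Y=n$. Otherwise this space contains a rank one matrix of trace $1$, and the sum is $0$. So the left side is the probability that $\rk Y=n$, and this equals the right side.

Now fix $\alpha$. Place $X$ in the $n$ rows following $\alpha_+$ and the $n$ columns ending at $\alpha_-$, and put $g_X=1+X$. Then $g_Xg_{X'}=g_{X+X'}$, so $q^{-n^2}\sum_X\psi(\tr X)\rho(g_X)$ is an orthogonal projection. Also $[g_X]_{\alpha\alpha}=(1,\rk X)=\zeta_\alpha^{\rk X}$. Compressing the projection to $H_\alpha$ and using (\ref{eq:sum}), we get
$$
(1-Z)(1-qZ)\cdots(1-q^{n-1}Z)\ge0
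$$
on each $H_\alpha$, and hence on $H$. For $n=l+2$ this polynomial is negative on the interval $(q^{-l-1},q^{-l})$. This proves Theorem \ref{th:main}.a.

\punct{Minimal objects.}
Each object has finitely many predecessors, so $\Xi(\rho)$ has a minimal element if $H\ne0$.

\begin{lemma}\label{l:min}
Let $\beta$ be minimal in $\Xi(\rho)$, let $\fra=(\chi,\eta)\in\Mor(\beta,\alpha)$, and let $\wh\rho(\fra)\ne0$. Then $\ker\chi=0$ and $\dom\chi=\F_\beta$.
\end{lemma}

{\sc Proof.} Multiplying $\fra$ on the right by an element of $G_\beta$, we may assume that $\ker\chi=p_\beta W_{\epsilon_-}$ and $\dom\chi=p_\beta W_{\epsilon_+}$ for some $\epsilon\prec\beta$. The morphism $\fre_\epsilon=[1]_{\beta\epsilon}\star[1]_{\epsilon\beta}$ acts in $H_\beta$ as $P_\epsilon$. Its invariants are
$$
\chi(\fre_\epsilon)=\{(v,v'):\ v,v'\in\dom\chi,\ v-v'\in\ker\chi\},\qquad\eta(\fre_\epsilon)=0.
$$
Hence $\fra\star\fre_\epsilon=\fra$. So $P_\epsilon\ne0$, and $\epsilon=\beta$. \hfill$\square$

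\sm

For $\alpha=\beta$ the conclusion means that $\chi$ is invertible, and then $\fra=\zeta_\beta^\eta\star(\chi,0)$. Thus, for minimal $\beta$ and $(\chi,\eta)\in\End(\beta)$,
\begin{equation}
\wh\rho(\chi,\eta)=\begin{cases}Z^\eta\,\tau_\beta(\chi)&\text{if $\chi$ is invertible},\\0&\text{otherwise}.\end{cases}
\label{eq:formula}
\end{equation}
We also need the usual lemma on cyclic spans.

\begin{lemma}\label{l:cyclic}
Let a closed subspace $K\subset H_\beta$ be invariant and irreducible under $\End(\beta)$, and let $H^K$ be the closed span of $\rho(G)K$. Then $P_\beta H^K=K$. The representation in $H^K$ is irreducible, and it is determined by the action of $\End(\beta)$ in $K$.
\end{lemma}

{\sc Proof.} For $h,h'\in K$ we have $P_\beta\rho(g)h=\wh\rho([g])h\in K$ and
$\la\rho(g_1)h,\rho(g_2)h'\ra=\la\wh\rho([g_2^{-1}g_1])h,h'\ra$. This gives the first and the last claims. The projection onto a subrepresentation of $H^K$ commutes with $\rho$, and hence with $P_\beta$. So it preserves $K$ and is $0$ or $1$ there. It is then $0$ or $1$ on $H^K$. \hfill$\square$

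\punct{End of the proof of Theorem \ref{th:main}.}
b) By Zorn's lemma, it suffices to find an irreducible subrepresentation in any $H\ne0$. The spectrum of $Z$ is countable, so $Z$ has an eigenvalue $z$. Passing to the eigenspace, assume that $Z=z$. Take a minimal $\beta\in\Xi(\rho)$ and a subspace $K\subset H_\beta$ irreducible under the finite group $G_\beta$. By (\ref{eq:formula}), Lemma \ref{l:cyclic} applies, and $H^K$ is irreducible.

\sm

If $\rho$ itself is irreducible, then $H^K=H$ and $H_\beta=K$. So $\tau_\beta$ is irreducible, and by (\ref{eq:formula}) and Lemma \ref{l:cyclic} the data $(z,\beta,\tau_\beta)$ determine $\rho$. It remains to find $\Xi(\rho)$.

\sm

c) Let $z>0$. By (\ref{eq:shift}), the operator $z^{-1/2}\wh\rho(\frs):H_\alpha\to H_{\alpha'}$ is unitary. It intertwines $\tau_\alpha$ and $\tau_{\alpha'}$, since $\frs\star(r,0)=(r,0)\star\frs$ for $r\in\GL(|\alpha|,\F)$. So, up to equivalence, $\tau_\alpha$ depends only on $|\alpha|$. As $H_\alpha$ increases with $\alpha$, the statement follows with $k=|\beta|$.

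\sm

d) Let $z=0$ and $\alpha\in\Xi(\rho)$. Since $H_\beta$ generates $H$, there is $\fra=(\chi,\eta)\in\Mor(\beta,\alpha)$ with $\wh\rho(\fra)\ne0$. By Lemma \ref{l:min}, $\chi^\square\chi=1$. Since $\indef\chi\subset\dom\chi^\square$, we get $\fra^*\star\fra=\zeta_\beta^{\eta+\eta^*}$. This morphism acts by a nonzero operator, so $\eta=\eta^*=0$. Now (\ref{eq:dim}) gives $\dim\im\chi=\beta_+-\alpha_-$. By Lemma \ref{l:min} we also have $|\beta|\le\dim\im\chi\le|\alpha|$. These two inequalities say that $\alpha_-\le\beta_-$ and $\beta_+\le\alpha_+$. \hfill$\square$

\punct{Existence of representations.}
Here we prove Proposition \ref{pr:existence}. Fix $\beta$ with $|\beta|=k$ and an irreducible representation $\tau$ of $G_\beta$ in a space $K$. For $z\ge0$ put $\Phi_z(\chi,\eta)=z^\eta\tau(\chi)$ if $\chi$ is invertible, and $\Phi_z(\chi,\eta)=0$ otherwise. We regard $\Phi_z$ also as a $\ov Q_\beta$-biinvariant function on $\GLL$.

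{\it The data $(z,\beta,\tau)$ occur if and only if $\Phi_z$ is the compression to $K$ of a unitary representation $\rho$ in a space $H\supset K$.} Necessity is (\ref{eq:formula}). Conversely, $\Phi_z=1$ on $\ov Q_\beta$, so $K\subset H_\beta$. If $\chi$ is not invertible, then neither is $\chi^\square\chi$. Hence $\Phi_z(\fra^*\star\fra)=\Phi_z(\fra)^*\Phi_z(\fra)$ for all $\fra\in\End(\beta)$. By Theorem \ref{th:mult}, for $h\in K$ the vector $\wh\rho(\fra)h$ has the same norm as its projection $\Phi_z(\fra)h$ to $K$. So these vectors coincide, and $H^K$ is irreducible by Lemma \ref{l:cyclic}. In it $Z=z$, and $\beta$ is minimal because $\Phi_z(\fre_\epsilon)=0$ for $\epsilon\ne\beta$.

\sm

a) The function $\Phi_0$ equals $\tau$ on the open subgroup $G_\beta\ov Q_\beta$ and vanishes elsewhere. It is the compression of the induced representation to the fiber over the base point, and this fiber generates the whole space.

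\sm

b) Normalize the measure of $\ov W_{\beta_-}$ to be $1$, and let $\rho_l$ be the natural representation in $L^2(\V^l)$. Lift functions $f$, $f'$ on $\F_\beta^l$ to $(\ov W_{\beta_+})^l$ and extend them by zero. For $[g]=(\chi,\eta)$ we have
\begin{equation}
\la\rho_l(g)f,f'\ra=c(g)^l\sum_{(v,w)\in\chi^{\oplus l}}f(v)\,\ov{f'(w)},
\label{eq:L2}
\end{equation}
where $c(g)$ is the measure of $\ov W_{\beta_-}\cap g^{-1}\ov W_{\beta_-}$. If $\chi$ is invertible, then $c(g)=q^{-\eta}$.

If $\delta_0$ is the indicator of $0\in\F_\beta$, then $\Phi_z(g)\la\rho_1(g)\delta_0,\delta_0\ra=\Phi_{z/q}(g)$. Taking the tensor product with $\rho_1$, we see that $z/q$ occurs whenever $z$ does. It remains to show that $q^{-l}$ occurs for some $l$.

Let $F_l$ be the space of functions on $\F_\beta^l$ that vanish on $U^l$ for every subspace $U\ne\F_\beta$, and have zero sum over each coset of $U^l$ for every subspace $U\ne0$. It is $G_\beta$-invariant and has codimension $O(q^{(k-1)l})$ as $l\to\infty$. The number of free $G_\beta$-orbits on $\F_\beta^l$ is asymptotic to $q^{kl}/|G_\beta|$, and each of them carries a copy of $\tau$. So for large $l$ the space $F_l$ contains a copy $K$ of $\tau$. For $f\in F_l$, the sum (\ref{eq:L2}) vanishes unless $\dom\chi=\F_\beta$ and $\ker\chi=0$. Therefore the compression of $\rho_l$ to $K$ is $\Phi_{q^{-l}}$. \hfill$\square$

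\end{document}
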